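\documentclass[12pt,a4paper,oneside]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{Two letters at each position suffice to avoid cubes, and even overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bui and Rosenfeld showed, with the help of a computer, that $\A_1\times\A_2\times\dots$ contains a cube-free word whenever each $\A_i$ has two letters. We give a short proof by hand, based on the lexicographic order. The word is built by an explicit rule, it is even overlap-free, and its $n$th letter costs $O(n^2)$ comparisons of letters. The same argument gives a computer-free proof of Rosenfeld's recent theorem that squares can be avoided with three letters at each position.
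\end{abstract}

\section{Introduction}
Let $y$ be a nonempty word with first letter $a$. The words $yy$, $yya$ and $yyy$ are called a \emph{square}, an \emph{overlap} and a \emph{cube}, respectively. A word is \emph{square-free}, \emph{overlap-free} or \emph{cube-free} if it has no factor of the corresponding kind. Every cube begins with an overlap, so overlap-free words are cube-free. Thue constructed an infinite square-free word on three letters and an infinite overlap-free word on two letters \cite{Thue1906,Thue1912}.

The list versions of these results come from the study of nonrepetitive colorings of graphs \cite{Alon2002}. Each position $i$ now has its own alphabet $\A_i$, from which the $i$th letter must be taken. Grytczuk, Przyby{\l}o and Zhu proved that squares are avoidable when all these alphabets have size $4$ \cite{GPZ}, and a simpler proof was found by Grytczuk, Kozik and Micek \cite{GKM}. Rosenfeld reached size $3$, first when only four letters are used in total \cite{R2022} and very recently in general \cite{R2026}. For cubes, Bui and Rosenfeld obtained the following result.

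\begin{theorem}[\cite{BR}]\label{thm:main}
If each of the alphabets $\A_1,\A_2,\dots$ has two letters, then $\A_1\times\A_2\times\dots$ contains an infinite cube-free word.
\end{theorem}

They give two proofs, one by counting and one by a potential function in the style of Miller \cite{Miller}. Both depend on a system of weights on an automaton for the cubes of period at most $12$, which is found and checked by a computation using about 20\,GB of memory. The proofs in \cite{R2022,R2026} follow the same plan, and we know of no earlier proof of Theorem~\ref{thm:main} that avoids a computer.

We derive Theorem~\ref{thm:main} from a stronger statement, whose proof uses no automaton, no weights and no estimates. Only countably many letters are involved, so from now on letters are natural numbers.

\begin{theorem}\label{thm:rule}
There is an explicit map $f$ from words of length at least $2$ to letters such that every infinite word $w_1w_2\dots$ satisfying
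\begin{equation}\label{eq:obey}
w_{n+1}\ne f(w_1\dots w_n)\qquad\text{for all } n\ge2
\end{equation}
is overlap-free. The letter $f(w_1\dots w_n)$ can be computed with $O(n^2)$ comparisons of letters.
\end{theorem}

The formulation in which one letter is forbidden at each step is taken from \cite{BR}, where it is established for cubes. We have not found the version for overlaps in the literature. It is best possible in the sense that squares cannot be avoided, since every word of length $4$ over $\{0,1\}$ contains one. Theorem~\ref{thm:rule} also contains the polynomial-time construction of \cite{BR}. It does not give the lower bound of $1.35^n$ on the number of cube-free words, which is a separate theorem of that article.

The main tool comes from the proof of the ``runs'' theorem by Bannai, I, Inenaga, Nakashima, Takeda and Tsuruta \cite{Runs}. They use two opposite orders on the letters, and show that for one of them the Lyndon root of a maximal repetition is the longest Lyndon word starting at its position. Our Lemma~\ref{lem:root} is a mirror image of this fact, and the two cases in the definition of $f$ reflect their argument that two repetitions cannot claim the same position \cite[Section~3]{Runs}. We phrase it in terms of the nearest smaller suffix, a point of view that goes back to Hohlweg and Reutenauer \cite{HR}. In \cite{Runs} these ideas serve to count the repetitions of a given word. Our contribution is to apply them backwards while the word is being written. They then locate each repetition early enough to break it.

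We prove the two lemmas that we need in Section~\ref{sec:order}, and Theorems~\ref{thm:rule} and~\ref{thm:main} in Section~\ref{sec:rule}. Section~\ref{sec:squares} applies the same lemmas to squares, and Section~\ref{sec:discussion} comments on the number of solutions.

\section{Locating squares with the lexicographic order}\label{sec:order}
By an \emph{order} we always mean either the usual order on the letters or its opposite. Each of the two extends lexicographically to finite words: two words are compared at their first difference, and a proper prefix of a word is smaller than that word.

The \emph{conjugates} of a word $uv$ are the words $vu$. A nonempty word is \emph{primitive} if it is not of the form $z^e$ with $e\ge2$, or equivalently, if it cannot be written as $uv=vu$ with $u,v$ nonempty. Every nonempty word is a power of a primitive word, and the conjugates and the reversal of a primitive word are primitive.

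The first lemma is the basic property of Lyndon words \cite[Chapter~5]{Lothaire}. We recall its proof.

\begin{lemma}\label{lem:lyndon}
Let $\prec$ be an order, and let $L$ be the smallest conjugate of a primitive word. If $v'$ is a prefix and $v$ a suffix of $L$ with $0<|v'|=|v|<|L|$, then $v'\prec v$.
\end{lemma}
\begin{proof}
Write $L=v'u'=uv$. By minimality $v'u'\preceq vu$, so $v'\preceq v$. If $v'=v$, the same inequality gives $u'\preceq u$, while $uv\preceq u'v'$ gives $u\preceq u'$. Then $uv=v'u'=vu$, which is impossible because $L$ is primitive.
\end{proof}

Given a word $w=w_1w_2\dots$, we denote its reversed prefixes by
\[
R_0=\varepsilon,\qquad R_i=w_iw_{i-1}\dots w_1 .
\]
For an order $\prec$ and a position $m\ge1$, let
\[
\pi_\prec(m)=\max\{k<m : R_k\prec R_m\}.
\]
This is well defined since $R_0\prec R_m$, and it depends only on $w_1\dots w_m$. The next lemma says that, somewhere inside a square, one of the two maps $\pi_\prec$ jumps back by exactly one period.

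\begin{lemma}\label{lem:root}
Suppose that $w_{s+1}\dots w_{s+2p}=yy$, where $y$ is primitive of length $p$. Then there are an order $\prec$ and an index $k$ with $s\le k<s+p$ such that
\[
\pi_\prec(k+p)=k.
\]
If $p\ge2$, then moreover $w_{k+p}\prec w_{k+1}$.
\end{lemma}
\begin{proof}
The word $R_s$ is shorter than $R_{s+p}$, so either it is a proper prefix of $R_{s+p}$ or the two words have a first difference. In both cases we can choose the order so that $R_s\prec R_{s+p}$.

As $k$ ranges over $s\le k<s+p$, the word $w_{k+p}\dots w_{k+1}$ ranges over the conjugates of the reversal of $y$. Choose $k$ so that it is the smallest of them, and call it $L$.

The words $R_k$ and $R_{k+p}$ are obtained by writing the same (possibly empty) word $w_k\dots w_{s+1}=w_{k+p}\dots w_{s+p+1}$ in front of $R_s$ and $R_{s+p}$. Hence $R_k\prec R_{k+p}$. Now let $k<j<k+p$. Then $R_j$ begins with the suffix $w_j\dots w_{k+1}$ of $L$, while $R_{k+p}$ begins with the prefix of $L$ of the same length. By Lemma~\ref{lem:lyndon}, $R_{k+p}\prec R_j$. This proves that $\pi_\prec(k+p)=k$.

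The last claim is Lemma~\ref{lem:lyndon} applied to the first and last letters of $L$.
\end{proof}

\section{An explicit rule to construct overlap-free words}\label{sec:rule}
For $n\ge2$, we define the forbidden letter by
\[
f(w_1\dots w_n)=
\begin{cases}
w_n & \text{if } w_{n-1}=w_n,\\[2pt]
w_{\pi_\prec(n-1)+2} & \text{otherwise, where $\prec$ is the order with } w_{n-1}\prec w_n.
\end{cases}
\]
Since $\pi_\prec(n-1)+2\le n$, this is one of the letters already written.

\begin{proof}[Proof of Theorem~\ref{thm:rule}]
Suppose that $w$ satisfies \eqref{eq:obey} and contains an overlap $yya$. If $y=z^e$, then $yya$ begins with the overlap $zza$, so we may assume that $y$ is primitive. Let $p=|y|$, and let the overlap be $w_{s+1}\dots w_{s+2p+1}$, so that
\begin{equation}\label{eq:period}
w_{i+p}=w_i\qquad\text{for } s+1\le i\le s+p+1.
\end{equation}
If $p=1$, then $w_{s+1}=w_{s+2}=w_{s+3}$, and \eqref{eq:obey} fails for $n=s+2$.

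If $p\ge2$, take $\prec$ and $k$ from Lemma~\ref{lem:root} and set $n=k+p+1$. Since $s\le k<s+p$, we may use \eqref{eq:period} with $i=k+1$ and $i=k+2$, which gives $w_n=w_{k+1}$ and $w_{n+1}=w_{k+2}$. By the lemma,
\[
w_{n-1}=w_{k+p}\prec w_{k+1}=w_n
\qquad\text{and}\qquad
\pi_\prec(n-1)=k.
\]
Therefore $f(w_1\dots w_n)=w_{k+2}=w_{n+1}$, which contradicts \eqref{eq:obey}.

To compute $f(w_1\dots w_n)$, it suffices to compare $R_{n-1}$ with each of $R_{n-2},\dots,R_0$. This takes $O(n^2)$ comparisons of letters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $w_1=\min\A_1$ and $w_2=\min\A_2$. For $n\ge2$, let $w_{n+1}$ be the smallest letter of $\A_{n+1}$ other than $f(w_1\dots w_n)$. Such a letter exists because $|\A_{n+1}|=2$. By Theorem~\ref{thm:rule}, the word $w_1w_2\dots$ is overlap-free, and hence cube-free.
\end{proof}

The choice of $w_{n+1}$ uses only $w_1\dots w_n$ and $\A_{n+1}$. So the word is computable whenever the sequence of alphabets is, and the construction still works if an adversary picks each alphabet after seeing the previous letters.

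\begin{remark}
The rule anticipates dead ends. Let $w_1\dots w_{10}=0100110010$. Since $w_9=1$ and $w_{10}=0$, we use the order with $1\prec0$. The words $R_8$ and $R_7$ begin with $0$, so they are larger than $R_9=100110010$, whereas $R_6=110010$ is smaller. Thus $\pi_\prec(9)=6$, and the rule forbids $w_8=0$. Appending $0$ would not yet create an overlap, but the alphabet $\{0,1\}$ would then force one of the suffixes $000$ and $1001001$.
\end{remark}

\section{Three letters suffice to avoid squares}\label{sec:squares}
To avoid squares we must act one step earlier, and we pay for this by forbidding one letter for each order. This reproves the existence and algorithmic results of \cite{R2026}, though not the counting result of that article.

\begin{corollary}[\cite{R2026}]\label{cor:squares}
If each of the alphabets $\A_1,\A_2,\dots$ has three letters, then $\A_1\times\A_2\times\dots$ contains an infinite square-free word. Its letter $w_{n+1}$ can be computed from $w_1\dots w_n$ and $\A_{n+1}$ in polynomial time.
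\end{corollary}
\begin{proof}
Take any $w_1\in\A_1$. For $n\ge1$, choose $w_{n+1}\in\A_{n+1}$ different from $w_{\pi_\prec(n)+1}$ for both orders $\prec$. This excludes at most two letters and takes $O(n^2)$ comparisons. If $w$ contains a square, then it contains a square $w_{s+1}\dots w_{s+2p}=yy$ with $y$ primitive. Take $\prec$ and $k$ from Lemma~\ref{lem:root} and set $n=k+p$. Since $s+1\le k+1\le s+p$, we get $w_{n+1}=w_{k+1}=w_{\pi_\prec(n)+1}$, contrary to the choice of $w_{n+1}$.
\end{proof}

\section{The number of solutions}\label{sec:discussion}
When all the alphabets are $\{0,1\}$, condition \eqref{eq:obey} leaves no choice after the first two letters. Some rigidity is unavoidable, because the number of binary overlap-free words of length $n$ is bounded by a polynomial in $n$ \cite{RS}. To obtain exponentially many cube-free words, one would have to relax the rule and use the room between overlaps and cubes.

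\begin{question}
Can Lemma~\ref{lem:root} be combined with a counting argument to prove by hand the lower bound of $1.35^n$ from \cite{BR}?
\end{question}

\end{document}
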